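\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\LARGE A short proof that minor excluded graphs have finite
Assouad-Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Ostrovskii and Rosenthal deduced from the
Klein-Plotkin-Rao theorem that a connected graph with finite degrees and no
$K_m$-minor has Assouad-Nagata dimension at most $4^m-1$. We give a direct
proof, about a page long, that uses no outside results and yields the bound
$2^{m-2}-1$. The idea is to exclude only those minors in which every branch
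set contains a ball of a given radius. An additional coloring argument lowers
the bound to $m-2$.

\section{Introduction}

A {\it $K_m$-minor} of a graph $\Gamma$ consists of $m$ disjoint, finite,
connected sets of vertices, its {\it branch sets}, every two of which are
joined by an edge. A graph that has no $K_m$-minor for some $m$ is called
{\it minor excluded}. Ostrovskii and Rosenthal \cite[Theorem 2.2]{OR15} proved
that a connected graph with finite degrees and no $K_m$-minor has
Assouad-Nagata dimension at most $4^m-1$.

Their argument rests on a theorem of Klein, Plotkin, and Rao \cite{KPR93}:
cutting such a graph into annuli repeatedly leaves pieces whose diameter is at
most a constant multiple of the width of the annuli. That theorem was sharpened
by Fakcharoenphol and Talwar \cite{FT03}, and its proof was simplified by Lee
\cite{Lee12}. These proofs assume that some piece is too large and go back
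through the rounds of cutting to build a minor. In each round the branch sets
are extended along paths leading toward the center of the annuli, and one has
to maintain distance estimates that keep these paths away from each other and
from the other branch sets.

Better bounds are known, with longer proofs. Filtser's sparse covers
\cite{Fil25} give dimension $O(m^2)$. Following the work of Bonamy et al.\
\cite{BBE24} on asymptotic dimension, Distel \cite{Dis26} and Liu \cite{Liu23}
obtained the optimal bound $2$ from the Robertson-Seymour structure theorem.
Recently Hickingbotham, Illingworth, Micek, and Walczak \cite{HIMW26} proved
related results for induced and fat minors, including the bound
$2^{|V(M)|}-1$ for graphs that exclude a planar graph $M$ as a fat minor.
(We have seen only excerpts of \cite{HIMW26}, and have not compared its method
with ours.)

The goal of this paper is a simpler proof of the theorem of Ostrovskii and
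Rosenthal. We obtain the following.

\begin{itemize}

\item The dimension is at most $2^{m-2}-1$ (Theorem \ref{T:Main}). One
induction on $m$ replaces both the Klein-Plotkin-Rao theorem and the passage
from partitions to a cover in \cite{OR15}. Each step deletes a ball, and this
ball serves as one more branch set. The other branch sets are never modified,
so their disjointness needs no proof.

\item With a little more work the dimension is at most $m-2$ (Theorem
\ref{T:Linear}). This is a supplement, and the first proof does not depend
on it.

\end{itemize}

The repeated cutting into annuli comes from \cite{KPR93}. The use of the inner
ball as an extra branch set is older: it is the standard proof of Wagner's
theorem \cite{Wag64} that graphs without a $K_m$-minor have chromatic number at
most exponential in $m$. A recursion that distinguishes the set being cut from
a larger graph around it was used by Abraham, Gavoille, Malkhi, and Wieder
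\cite{AGMW10}. Our contribution is the induction hypothesis (Definition
\ref{D:Anchored}), which makes the argument for Wagner's theorem work for
annuli of any width.

\section{Minor exclusion and Assouad-Nagata dimension}

All graphs have finite degrees. We write $d_G$ for the shortest path distance
in a graph $G$, which is infinite between different components, and $B_G(x,r)$
for the closed ball with center $x$ and real radius $r\ge0$. Balls are finite
and connected. For a set $A$ of vertices, $G\smallsetminus A$ is the subgraph
induced on the remaining vertices. Every nonempty graph has a $K_1$-minor, so
we only need to exclude $K_m$ for $m\ge2$.

\begin{definition}[\cite{Ass82,LS05}]
A family of subsets of a metric space $X$ has {\it $s$-multiplicity} at most
$k$ if no closed ball of radius $s$ meets more than $k$ of its members. The
space $X$ has {\it Assouad-Nagata dimension} at most $d$ if, for some constant
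$\gamma$ and all $s>0$, it has a cover of $s$-multiplicity at most $d+1$ by
sets of diameter at most $\gamma s$.
\end{definition}

\begin{theorem}\label{T:Main}
Let $\Gamma$ be a connected graph with finite degrees and no $K_m$-minor. For
every $s>0$ there is a partition of $V(\Gamma)$ of $s$-multiplicity at most
$2^{m-2}$ into sets of diameter at most $8(m-1)s$. In particular, the
Assouad-Nagata dimension of $\Gamma$ is at most $2^{m-2}-1\le 4^m-1$.
\end{theorem}

\begin{definition}\label{D:Anchored}
Let $Z\subseteq V(G)$ and $r>0$. A $K_m$-minor of $G$ is {\it $(Z,r)$-anchored}
if each of its branch sets contains a ball $B_G(z,r)$ with $z\in Z$.
\end{definition}

The first lemma shows that passing to an annulus lowers $m$ by one, at the cost
of adding the width of the annulus to $r$.

\begin{lemma}\label{L:Ball}
Suppose that $G$ has no $(Z,r)$-anchored $K_m$-minor, where $m\ge2$. Let
$o\in Z$, $a\ge 2r$, and $w>0$, and put
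\[Y=\{z\in Z\,:\, a<d_G(o,z)\le a+w\},\qquad H=G\smallsetminus B_G(o,a-r).\]
Then
\begin{enumerate}
\item[(1)] $B_H(y,r)=B_G(y,r)$ for every $y\in Y$;
\item[(2)] $H$ has no $(Y,r+w)$-anchored $K_{m-1}$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=B_G(o,a-r)$. A path of length at most $r$ that starts in $Y$ cannot
reach $A$. This proves (1).

Suppose that $V_1,\dots,V_{m-1}$ are the branch sets of a $K_{m-1}$-minor of
$H$, and that $V_i\supseteq B_H(y_i,r+w)$ with $y_i\in Y$. Follow a shortest
path in $G$ from $y_i$ to $o$, and let $u$ be the last vertex before it enters
$A$. The part from $y_i$ to $u$ lies in $H$ and has length
\[d_G(o,y_i)-d_G(o,u)<(a+w)-(a-r)=r+w.\]
Hence $u\in V_i$, and $V_i$ is joined to $A$ by an edge. Thus
$V_1,\dots,V_{m-1},A$ form a $K_m$-minor of $G$. It is $(Z,r)$-anchored, since
$V_i\supseteq B_G(y_i,r)$ by (1), and $A\supseteq B_G(o,r)$ because $a\ge2r$.
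This contradiction proves (2).
\end{proof}

\begin{lemma}\label{L:Partition}
Let $m\ge2$ and $r\ge 2s>0$. If $G$ has no $(Z,r)$-anchored $K_m$-minor, then
$Z$ has a partition of $s$-multiplicity at most $2^{m-2}$ into sets of diameter
at most $4r+8(m-2)s$, with balls and diameters taken in $G$.
\end{lemma}

\begin{proof}
We use induction on $m$. Components can be treated separately, so assume that
$G$ is connected and that $Z$ contains a vertex $o$. Let $Y_0=Z\cap B_G(o,2r)$.
For $j\ge1$, let $Y_j$ and $H_j$ be the set and the graph of Lemma \ref{L:Ball}
for $a=2r+2s(j-1)$ and $w=2s$. Then $Z$ is the disjoint union of
$Y_0,Y_1,\dots$. The set $Y_0$ has diameter at most $4r$, and we take it as one
of the parts.

If $m=2$, we are done: each $Y_j$ with $j\ge1$ is empty, since otherwise a
single ball would be a $(Y_j,r+2s)$-anchored $K_1$-minor of $H_j$, contrary
to (2).

Let $m\ge3$ and $j\ge1$. By (2) and the induction hypothesis, $Y_j$ has a
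partition of $s$-multiplicity at most $2^{m-3}$ in $H_j$ into sets whose
diameter in $H_j$, and therefore in $G$, is at most
\[4(r+2s)+8(m-3)s=4r+8(m-2)s.\]
These sets, for all $j\ge1$, are the remaining parts.

Consider a ball $B=B_G(x,s)$. The function $d_G(o,\cdot)$ varies by at most
$2s$ on $B$, so $B$ meets at most two of $Y_0,Y_1,\dots$. If $B$ contains a
vertex $y\in Y_j$ with $j\ge1$, then $B\subseteq B_G(y,r)\subseteq V(H_j)$ by
(1). Since $H_j$ is an induced subgraph, $B=B_{H_j}(x,s)$, and so $B$ meets at
most $2^{m-3}$ parts of $Y_j$. This bound also holds for $Y_0$, which is a
single part. Hence $B$ meets at most $2^{m-2}$ parts in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Apply Lemma \ref{L:Partition} with $G=\Gamma$, $Z=V(\Gamma)$, and $r=2s$.
\end{proof}

\begin{remark}
Finite degrees were needed only to make the branch sets finite. A $K_m$-minor
with infinite branch sets can be shrunk to one with finite branch sets, so the
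theorem holds for arbitrary degrees. The proof also applies without change to
finite graphs with positive edge lengths.
\end{remark}

\section{A linear bound on the dimension}

The multiplicity doubles at each step of Lemma \ref{L:Partition} because
neighboring annuli are partitioned independently. It can be made to grow by one
instead. The method is standard in dimension theory: it is a special case of
the one behind the Hurewicz-type theorem of Brodskiy, Dydak, Levin, and Mitra
\cite{BDLM08}, which was applied to graphs in \cite{BBE24}. We give the
argument in full.

\begin{theorem}\label{T:Linear}
A connected graph $\Gamma$ with finite degrees and no $K_m$-minor has
Assouad-Nagata dimension at most $m-2$.
\end{theorem}

An {\it $r$-chain} in a graph is a finite sequence of vertices in which
consecutive terms are at distance at most $r$.

\begin{lemma}\label{L:Coloring}
For each $m\ge2$ there is a constant $c_m$ with the following property. If $G$
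has no $(Z,r)$-anchored $K_m$-minor, then $Z$ can be colored with $m-1$ colors
so that every monochromatic $r$-chain in $Z$ has diameter at most $c_mr$
in $G$.
\end{lemma}

\begin{proof}
As before, we use induction on $m$ and assume that $G$ is connected and
$o\in Z$. For $m=2$ we have seen that $Z\subseteq B_G(o,2r)$, so we take
$c_2=4$. For $m\ge3$ put $n=m-2$, $w=2nr$, $C=\max\{6,2c_{m-1}\}$, and
\[Y_j=\{z\in Z\,:\, jw<d_G(o,z)\le(j+1)w\},\qquad j\in\mathbb{Z}.\]

We claim that, for every $R\ge w$, the set $Y_j$ can be colored with
$1,\dots,n$ so that monochromatic $R$-chains have diameter at most $CR$. If
$jw<2R$, then $Y_j\subseteq B_G(o,3R)$ and any coloring works. Otherwise, since
$G$ has no $(Z,R)$-anchored $K_m$-minor, Lemma \ref{L:Ball} applies with $a=jw$
and with $R$ in place of $r$. By (1), the $R$-chains of $G$ that lie in $Y_j$
are also $R$-chains of the resulting graph $H$. By (2) and the induction
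hypothesis, there is a coloring in which the monochromatic ones have diameter
at most $c_{m-1}(R+w)\le CR$.

Color $Z$ by using the claim with $R=w$ for even $j$ and with $R=(C+2)w$ for
odd $j$. Consider a monochromatic $r$-chain contained in two consecutive sets
$Y_j$. Each run of consecutive terms in the even set has diameter at most $Cw$.
So the terms in the odd set, if there are any, form a $(C+2)w$-chain, and every
other term is within $(C+1)w$ of one of them. The whole chain therefore has
diameter at most
\[D=C(C+2)w+2(C+1)w.\]

Call $\lceil d_G(o,z)/r\rceil$ the {\it level} of $z$. Each $Y_j$ consists of
$2n$ consecutive levels, and the level changes by at most one at each step of
an $r$-chain. For $i=1,\dots,n$, give a new color $0$ to those vertices of
color $i$ whose level is congruent to $2i$ modulo $2n$. Now an $r$-chain of
color $i\ne0$ avoids these levels, so it lies in two consecutive sets $Y_j$. An
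$r$-chain of color $0$ uses only even levels, so it stays in one level, and all
of its terms had the same color originally. In both cases the diameter is at
most $D$. We have used $n+1=m-1$ colors, and $c_m=D/r$ depends only on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Linear}]
Given $s>0$, apply Lemma \ref{L:Coloring} with $G=\Gamma$, $Z=V(\Gamma)$, and
$r=2s$. Put two vertices in the same part if a monochromatic $r$-chain joins
them. The parts have diameter at most $2c_ms$, and a ball of radius $s$ meets
at most one part of each color.
\end{proof}

\section{Open problems}

Our induction loses at least one dimension for each vertex of $K_m$, so it does
not recover the bound $2$ of \cite{Dis26,Liu23}. We do not know the answer to
the following question.

\begin{problem}
Is there a short proof, without the Robertson-Seymour structure theorem, that
the Assouad-Nagata dimension of minor excluded graphs is bounded by an absolute
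constant?
\end{problem}

\end{document}
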